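\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\h}{\mathcal H}
\newcommand{\Pick}{\mathcal P}
\newcommand{\Loew}{\mathcal L}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

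\title[Uniqueness and universality]{Uniqueness and universality for Nevanlinna representations in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevanlinna's theorem writes a Pick function of one variable, in exactly one way, as an average of extreme Pick functions. We determine what becomes of this statement in $n\geq2$ variables. Every metrizable compact convex set is a closed face of the normalized Pick class; in fact a generic affine map of such a set into the class is an embedding onto a face. Hence the extreme points, whose description Rudin asked for in 1970, are dense, and the integral representations of a single function can form an arbitrary metrizable compact convex set. In contrast, the operator representation of Agler, Tully-Doyle and Young is unique for a generic function in the Loewner class, in any number of variables. We also disprove a conjecture of Knese on rational extreme points.
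\end{abstract}
\maketitle

\section{Introduction}\label{intro}

R. Nevanlinna's description \cite{nev22} of the analytic functions with non-negative imaginary part on the upper halfplane $\Pi$ has two halves, a formula and a uniqueness statement.

\begin{theorem}[Nevanlinna]\label{classical}
Every such function can be written in exactly one way as
\[
h(z)=a+bz+\int\frac{1+tz}{t-z}\dd\mu(t),
\]
with $a\in\R$, $b\geq0$ and $\mu$ a finite positive measure on $\R$.
\end{theorem}

Thus the functions with $h(i)=i$ form a simplex. Its extreme points are $z$ and the kernels $(1+tz)/(t-z)$, and they make up a circle.

How much of this survives in several variables? Let $\Pick_n$ be the \emph{Pick class} of analytic functions on $\Pi^n$ with non-negative imaginary part, and let $\chi=(1,\dots,1)$. The \emph{normalized Pick class}
\[
\Pick_n^0=\{h\in\Pick_n: h(i\chi)=i\}
\]
is convex, and it is compact and metrizable under locally uniform convergence. We identify $h$ with the function $f$ on the polydisc $\D^n$ given by
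\begin{equation}\label{cayley}
f(\la)=-ih(z),\qquad z_j=i\frac{1+\la_j}{1-\la_j},
\end{equation}
so that $\re f\geq0$ and $f(0)=1$. There are two natural ways to extend Theorem \ref{classical}.

The first is to keep the integral. By Choquet's theorem each $h\in\Pick_n^0$ is an average of extreme points, and so one wants to know what these are. W. Rudin posed this problem in 1970 \cite{rud70}. Necessary conditions were found by Forelli \cite{for}, examples by McDonald \cite{mcd82,mcd90}, and families of rational examples by Knese \cite{kn19}. Our first theorem explains why no list resembling Nevanlinna's has emerged.

For a compact convex set $K$ in a locally convex space, let $\Aff(K,\Pick_n^0)$ be the set of continuous affine maps from $K$ to $\Pick_n^0$, with the topology of uniform convergence. A \emph{face} of a convex set $C$ is a convex subset that contains every segment in $C$ whose interior it meets.

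\begin{theorem}\label{universal}
Let $n\geq2$ and let $K$ be a non-empty metrizable compact convex set. The homeomorphisms of $K$ onto faces of $\Pick_n^0$ form a dense $G_\delta$ subset of $\Aff(K,\Pick_n^0)$.
\end{theorem}

So a square, a Euclidean ball, the Hilbert cube and every metrizable Choquet simplex all occur as closed faces of $\Pick_2^0$, and they occur in every non-empty open subset. The consequences for Nevanlinna's formula are as follows.

\begin{corollary}\label{noformula}
Let $n\geq2$.
\begin{enumerate}
\item The extreme points of $\Pick_n^0$ form a dense $G_\delta$ set.
\item Let $\xi\mapsto h_\xi$ be a continuous map from a $\sigma$-compact space to $\Pick_n^0$. If every $h\in\Pick_n^0$ is of the form $\int h_\xi\dd\nu(\xi)$ for a probability measure $\nu$, then the kernels $h_\xi$ fill a non-empty open subset of $\Pick_n^0$.
\item For every non-empty metrizable compact convex set $K$ there is $h\in\Pick_n^0$ such that the probability measures on the extreme points with barycenter $h$ form a set affinely homeomorphic to $K$.
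\end{enumerate}
\end{corollary}

The second way is to replace the measure by an operator, as was done by Agler, Tully-Doyle and Young \cite{ATY}. The \emph{Loewner class} $\Loew_n$ consists of the $h\in\Pick_n$ for which
\[
h(z)-\overline{h(w)}=\sum_{j=1}^n(z_j-\bar w_j)A_j(z,w)
\]
with positive semidefinite kernels $A_j$. Equivalently, $\re f(T)\geq0$ for every commuting $n$-tuple $T$ of strict contractions. It equals $\Pick_n$ when $n\leq2$ and is smaller otherwise. We write $\Loew_n^0=\Loew_n\cap\Pick_n^0$; this is a compact convex set.

\begin{theorem}[\cite{ag90}, {\cite[Section 4]{ATY}}]\label{aty}
A function belongs to $\Loew_n^0$ if and only if
\begin{equation}\label{rep}
f(\la)=\ip{(L-\la_P)^{-1}(L+\la_P)v}{v},\qquad \la_P=\sum_j\la_jP_j,
\end{equation}
where $L$ is a unitary operator on a Hilbert space $\h$, $P_1,\dots,P_n$ are orthogonal projections that sum to $1$, and $v$ is a unit vector.
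\end{theorem}

On splitting off $\ker(1-L)$ and taking the Cayley transform of the rest of $L$ one obtains the Nevanlinna representation of type $4$ of \cite{ATY}, and this step is reversible. We therefore call $(L,P,v)$ a \emph{Nevanlinna representation} of $h$. It is \emph{minimal} if no proper closed subspace containing $v$ reduces $L$ and all the $P_j$. In one variable a minimal representation is unique up to unitary equivalence; that is the second half of Theorem \ref{classical}. In several variables uniqueness can fail, but our second theorem shows that failure is exceptional.

\begin{theorem}\label{generic}
Let $n\geq2$. The functions $h\in\Loew_n^0$ with both of the following properties form a dense $G_\delta$ subset of $\Loew_n^0$:
\begin{enumerate}
\item $h$ is an extreme point of $\Pick_n^0$;
\item $h$ has exactly one minimal Nevanlinna representation, up to unitary equivalence.
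\end{enumerate}
\end{theorem}

We shall also see that every $K$ as above is a closed face of $\Pick_n^0$ lying inside $\Loew_n^0$ (Proposition \ref{loewnerface}). Two things are not proved here. We give no new test for deciding whether a given function is extreme. For $n\geq3$ we obtain the density in Theorem \ref{universal} within the Loewner class only when $K$ is a point.

The argument is arranged as follows. Section \ref{scales} describes the limits of rapidly oscillating boundary measures. In Section \ref{rigid} we use oscillation to make a decomposition of a measure rigid, and in Section \ref{faces} we deduce Theorem \ref{universal} and its corollary. Theorem \ref{generic} occupies Sections \ref{extreme} to \ref{three}; the uniqueness proof is analytic for $n=2$ and algebraic for $n\geq3$. Section \ref{example} gives a counterexample to the conjecture in \cite{kn19}.

Several ideas are borrowed. Theorem \ref{universal} is modelled on the properties of the Poulsen simplex \cite{LOS}, whose faces, however, are all simplices. Replacing independent variables by high powers of given ones is a standard device of harmonic analysis (see \cite{bou}), and the limits in Section \ref{scales} are two-scale limits in the sense of \cite{all}. Section \ref{two} uses the scattering picture of Ball, Sadosky and Vinnikov \cite{BSV}. Criteria for uniqueness of the kernels $A_j$ in two variables are in \cite{BK,kn10}. Restricting these kernels to lines, and using real zeros to constrain sums of squares, as we do in Section \ref{three}, follow \cite{kn11} and \cite{KPV} respectively. Representations of a different kind, valid for all of $\Pick_n$ but with data subject to constraints, may be found in \cite{KP,LN,AN}.

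\section{Measures on two scales}\label{scales}

From now on $n\geq2$. Haar measure on a torus has mass $1$, and we identify an integrable function with the measure of which it is the density. Convergence of measures is weak$^*$ convergence. We put $\hat\mu(k)=\int\bar\ze^k\dd\mu$ and call the support of $\hat\mu$ the \emph{spectrum} of $\mu$.

A vector $k\in\Z^n$ is \emph{mixed} if it has both a positive and a negative entry. A real measure on $\T^n$ is \emph{pluriharmonic} if its spectrum contains no mixed vector. The formula
\begin{equation}\label{herglotz}
f(\la)=\hat\mu(0)+2\sum_{k\geq0,\ k\neq0}\hat\mu(k)\la^k
\end{equation}
says that $\re f$ is the Poisson integral of $\mu$. It gives an affine homeomorphism between the pluriharmonic probability measures and $\Pick_n^0$ \cite{KP,rud69}, and we identify the two. The topology of $\Pick_n^0$ is given by the norm $\|\mu\|=\sum_k2^{-|k_1|-\dots-|k_n|}|\hat\mu(k)|$.

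Fix $j\in\{1,\dots,n\}$, let $\gamma$ be the $j$th standard basis vector and let $\beta=\chi-\gamma$. For $N\geq1$ define
\[
\pi_N:\T^n\to\T^n\times\T^2,\qquad \pi_N(\ze)=(\ze,\ze^{N\beta},\ze^{N\gamma}).
\]
The two new coordinates are called $s$ and $t$. The \emph{$N$-lift} of a measure $\tau$ on $\T^n$ is its image under $\pi_N$. Its Fourier coefficient at $(k,a,b)$ is
\begin{equation}\label{lift}
\hat\tau(k+aN\beta+bN\gamma).
\end{equation}

\begin{definition}\label{field}
A \emph{field} is a measure $M=\int\delta_\ze\otimes M_\ze\dd\ze$ on $\T^n\times\T^2$, where $(M_\ze)$ is a bounded measurable family of positive measures on $\T^2$. Its \emph{mass} is the function $\ze\mapsto M_\ze(\T^2)$. The field is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $M_\ze$ is pluriharmonic for almost every $\ze$;
\item[(A2)] for $a>0$ the function $\ze\mapsto\hat M_\ze(a,0)$ has spectrum in $\{k_j\geq0\}$;
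\item[(A3)] for $b>0$ the function $\ze\mapsto\hat M_\ze(0,b)$ has spectrum in $\{k_{j'}\geq0\text{ for all }j'\neq j\}$.
\end{enumerate}
\end{definition}

By the Radon--Nikodym theorem, a positive measure $T$ dominated by a field $M$ is a field, with $T_\ze\leq M_\ze$ almost everywhere.

\begin{lemma}\label{limit}
Let $\tau_r$ be pluriharmonic measures and let $N_r\to\infty$. If the $N_r$-lifts of the $\tau_r$ converge to a field $T$, then $T$ is admissible.
\end{lemma}
\begin{proof}
Conditions (A1)--(A3) say that $\hat T(k,a,b)=0$ in three cases: $ab<0$; $a>0$, $b=0$ and $k_j<0$; $a=0$, $b>0$ and $k_{j'}<0$ for some $j'\neq j$. In each case $k+aN\beta+bN\gamma$ is mixed for large $N$, and \eqref{lift} applies.
\end{proof}

Conversely, admissible fields can be approximated by trigonometric polynomials on $\T^n$.

\begin{lemma}\label{realize}
Let $M$ be an admissible field whose mass is a strictly positive trigonometric polynomial $w$. For large $r$ there are strictly positive trigonometric polynomials $V_r$ on $\T^n\times\T^2$ with the following properties.
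\begin{enumerate}
\item Each $(k,a,b)$ in the spectrum of $V_r-w$ lies in the spectrum of $M$ and has $(a,b)\neq(0,0)$.
\item If $N_r>2r$ and $v_r=V_r\circ\pi_{N_r}$, then $v_r-w$ is pluriharmonic with mean zero.
\item The $N_r$-lifts of the $v_r$ converge to $M$. In particular $v_r\to w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $w$ as a function on $\T^n\times\T^2$, and let $F_r$ be the Fej\'er kernel on this torus of degree $r$ in each variable. Since $w*F_r\to w$ uniformly, there are $\delta_r\to0$ in $(0,1)$ with $w>(1-\delta_r)w*F_r$. Put
\[
V_r=w+(1-\delta_r)(M-w)*F_r.
\]
Then $V_r>0$, $V_r\to M$ and (1) holds. For large $r$, $V_r$ has degree at most $r$ in each variable.

Let $(k,a,b)$ be in the spectrum of $V_r-w$. By (A1) we may assume, after a change of sign, that $a,b\geq0$. By (A2) and (A3), $k$ is non-negative in each position in which $a\beta+b\gamma$ vanishes. Hence $k+aN_r\beta+bN_r\gamma$ is non-negative and non-zero, which gives (2).

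Since $N_r>2r$, the map $(k,a,b)\mapsto k+aN_r\beta+bN_r\gamma$ is injective on triples with $\max|k_{j'}|\leq r$. So the lift of $v_r$ has the same Fourier coefficients as $V_r$ at these triples, and (3) follows.
\end{proof}

Condition (A2) will be met by means of outer functions in one of the variables.

\begin{lemma}\label{outer}
For a strictly positive trigonometric polynomial $w$ and an index $j$, there is a smooth real function $\theta$ on $\T^n$ such that $we^{i\theta}$ and its reciprocal have spectrum in $\{k_j\geq0\}$.
\end{lemma}
\begin{proof}
Let $\theta$ be the conjugate function of $\log w$ in the variable $\ze_j$. Then $\log w+i\theta$ is smooth and has spectrum in $\{k_j\geq0\}$, and the same is true of $\exp(\pm(\log w+i\theta))$.
\end{proof}

\section{Rigid decompositions}\label{rigid}

We begin with two measures on $\T^2$. Let $\kappa$ be the image of $(1+\re s^3)\dd s$ under $s\mapsto(s,\bar s^4)$, and let $\eta$ be the image of $\mathrm ds$ under $s\mapsto(s,\bar s)$. The spectrum of $\kappa$ is given by $a-4b\in\{0,\pm3\}$ and that of $\eta$ by $a=b$, so both are pluriharmonic probability measures. The point of this choice is that one Fourier coefficient on an axis detects how much mass lies on the first curve.

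\begin{lemma}\label{local}
Let $\kappa'$ and $\eta'$ be positive measures dominated by multiples of $\kappa$ and $\eta$ respectively. If $\nu=\kappa'+\eta'$ is pluriharmonic, then $\hat\nu(3,0)=\frac12\kappa'(\T^2)$.
\end{lemma}
\begin{proof}
Let $\rho$ and $\sigma$ be the densities of $\kappa'$ and $\eta'$ in the parameter $s$. Then $\hat\nu(a,b)=\hat\rho(a-4b)+\hat\sigma(a-b)$, and so
\[
\hat\rho(a+4b)+\hat\sigma(a+b)=0\qquad\text{for }a,b\geq1.
\]
Comparing $(a,1)$ with $(a-1,2)$ gives $\hat\rho(a+4)=\hat\rho(a+7)$ for $a\geq2$. By the Riemann--Lebesgue lemma $\hat\rho(p)=0$ for $p\geq6$. Consequently $\hat\sigma(3)=-\hat\rho(6)=0$.

Thus $\rho$ is a non-negative trigonometric polynomial of degree at most $5$, dominated by a multiple of $1+\re s^3$. It has double zeros at the three cube roots of $-1$, so $\rho=(1+\re s^3)g$ with $g$ of degree at most $2$. Therefore $\hat\nu(3,0)=\hat\rho(3)=\frac12\hat g(0)=\frac12\hat\rho(0)$.
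\end{proof}

\begin{definition}
A \emph{weight system} is a tuple $w=(w_1,\dots,w_m)$ of strictly positive trigonometric polynomials on $\T^n$. A \emph{modification} of $w$ is a weight system $v$ such that each $v_l-w_l$ is pluriharmonic with mean zero. We denote by $R(w)$ the set of tuples $\tau$ of measures such that $0\leq\tau_l\leq w_l$ for all $l$ and $\sum_l\tau_l$ is pluriharmonic.
\end{definition}

The $w_l$ need not be pluriharmonic. Note that if $v^r\to w$ and $\tau^r\in R(v^r)$, then the sequence $(\tau^r)$ has limit points, and they all lie in $R(w)$.

\begin{lemma}\label{step}
Let $w$ be a weight system, let $l\leq m$ and $j\leq n$, and let $\mathcal F$ be a finite subset of $C(\T^n)$. There are modifications $v^r$ of $w$, converging to $w$, such that
\begin{enumerate}
\item for $\ph\in\mathcal F$ and $(l',j')\neq(l,j)$, the integral $\int\ph\,(v^r_{l'}-w_{l'})\dd\ze_{j'}$ tends to $0$ uniformly in the remaining variables;
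\item if $\tau$ is a limit point of a sequence $\tau^r\in R(v^r)$, then $\tau_l=gw_l$, where $0\leq g\leq1$ and $g$ does not depend on $\ze_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{outer} to $w_l$ and $j$, and put $u=e^{i\theta/3}$. Let $\kappa_\ze$ and $\eta_\ze$ be the images of $\kappa$ and $\eta$ under the rotation $(s,t)\mapsto(s\overline{u(\ze)},t)$. This rotation multiplies the Fourier coefficient at $(a,b)$ by $u(\ze)^a$. Define fields by
\[
M^l_\ze=w_l(\ze)\kappa_\ze,\qquad M^{l'}_\ze=w_{l'}(\ze)\eta_\ze\quad(l'\neq l).
\]
The only non-zero coefficient that enters (A2) or (A3) is $\hat M^l_\ze(3,0)=\frac12w_le^{i\theta}$. Hence all these fields are admissible. Let $v^r$ be given by Lemma \ref{realize}, with the same $N_r$ for all of them.

In the spectrum of $M^l$, $(a,b)\neq(0,0)$ implies $a\neq0$. For the other fields it implies $a=b\neq0$. So if $(l',j')\neq(l,j)$ and $r$ is fixed, $v^r_{l'}-w_{l'}$ is a fixed linear combination of monomials whose degrees in $\ze_{j'}$ tend to infinity in modulus with $N_r$. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $C(\T)$, so (1) holds if $N_r$ is chosen large enough.

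For (2), pass to a subsequence along which $\tau^r\to\tau$ and the lifts of each $\tau^r_{l'}$ converge, say to $T^{l'}\leq M^{l'}$. By Lemma \ref{limit} the field $T=\sum_{l'}T^{l'}$ is admissible. The mass of $T^l$ is the density of $\tau_l$; write it as $gw_l$ with $0\leq g\leq1$. By (A1) we may apply Lemma \ref{local} to $T_\ze$, after undoing the rotation, and we obtain
\[
\hat T_\ze(3,0)=\tfrac12g(\ze)w_l(\ze)e^{i\theta(\ze)}\quad\text{a.e.}
\]
By (A2) this function has spectrum in $\{k_j\geq0\}$. So has the reciprocal of $w_le^{i\theta}$, and hence so has $g$. Since $g$ is real, its spectrum lies in $\{k_j=0\}$.
\end{proof}

On repeating this step for every weight and every variable we arrive at the main tool of the paper.

\begin{proposition}\label{rigidity}
Every weight system $w$ has modifications $v^r\to w$ with the following property: if $\tau$ is a limit point of a sequence $\tau^r\in R(v^r)$, then each $\tau_l$ is a constant multiple of $w_l$.
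\end{proposition}
\begin{proof}
For $\ph\in C(\T^n)$ let $\ph^l=\ph-\int\ph w_l\big/\int w_l$. It suffices to find, for a given finite set $\mathcal F\subset C(\T^n)$ and $\eps>0$, a modification $v$ such that
\begin{equation}\label{close}
\Big|\int\ph\,(v_l-w_l)\Big|<\eps\qquad\text{for all }\ph\in\mathcal F\text{ and all }l,
\end{equation}
and $|\int\ph^l\dd\tau_l|<n\eps$ for all $\ph\in\mathcal F$, all $l$ and all $\tau\in R(v)$. Indeed, one then lets $\eps\to0$ while $\mathcal F$ increases to a dense set.

Let $E_j$ denote integration in $\ze_1,\dots,\ze_j$, with $E_0$ the identity, and put $\ph^{l,j}=(E_{j-1}-E_j)(\ph^lw_l)/w_l$. Since $E_n(\ph^lw_l)=0$ we have
\[
\ph^l=\sum_{j=1}^n\ph^{l,j},\qquad\int\ph^{l,j}w_l\dd\ze_j=0.
\]
For a modification $v$ define
\[
d_{l,j}(v)=\max_{\ph\in\mathcal F}\Big\|\int\ph^{l,j}v_l\dd\ze_j\Big\|_\infty,\qquad
D_{l,j}(v)=\max_{\ph\in\mathcal F,\ \tau\in R(v)}\Big|\int\ph^{l,j}\dd\tau_l\Big|.
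\]
We treat the pairs $(l,j)$ one at a time. At each stage we have a modification $v$ satisfying \eqref{close}, with $D<\eps$ at the pairs already treated and $d<\eps$ at the others. Initially $v=w$, for which every $d_{l,j}$ is zero.

To treat $(l,j)$, apply Lemma \ref{step} to $v$ and the set of all the functions $\ph^{l',j'}$. By part (2), $\limsup_rD_{l,j}(v^r)\leq d_{l,j}(v)$. At every other pair $d(v^r)\to d(v)$ by part (1), and $\limsup_rD(v^r)\leq D(v)$ by the remark that precedes the lemma. Thus $v^r$, for large $r$, serves for the next stage. At the end all the $D_{l,j}$ are less than $\eps$, as required.
\end{proof}

\section{Faces of the Pick class}\label{faces}

In this section $K$ is a non-empty metrizable compact convex set. The space $\Aff(K,\Pick_n^0)$ is complete in the metric $\sup_x\|\iota(x)-\iota'(x)\|$. Convolution with a strictly positive trigonometric polynomial $F$ of mean $1$ preserves $\Pick_n^0$, and it is uniformly close to the identity map when $F$ is close to the unit point mass at $\chi$.

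We first write the shape of $K$ into the mixed Fourier coefficients of a weight system.

\begin{lemma}\label{presentation}
Let $\iota\in\Aff(K,\Pick_n^0)$ and $\eps>0$. There are a weight system $w$ and non-negative continuous affine functions $a_1,\dots,a_m$ on $K$ such that
\begin{enumerate}
\item $\iota_1(x)=\sum_la_l(x)w_l$ defines an element of $\Aff(K,\Pick_n^0)$ within $\eps$ of $\iota$;
\item every element of $\Pick_n^0$ of the form $\sum_ly_lw_l$, with all $y_l\geq0$, is within $\eps$ of $\iota_1(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $F$ as above, of degree at most $d$ in each variable, and put
\[
W_x=\iota(x)*F,\qquad\iota_1(x)=(1-\delta)W_x*F+\delta.
\]
For suitable $F$ and small $\delta>0$, $\iota_1$ is within $\eps$ of $\iota$.

Let $E$ be the finite-dimensional real space spanned by $1$ and the functions $x\mapsto W_x(\ze)$. For $\ell\in E^*$ let $\ell(\iota_1)$ be the trigonometric polynomial obtained by applying $\ell$ in the variable $x$; its mean is $\ell(1)$. By the separation theorem, $\ell$ is evaluation at a point of $K$ if and only if $\ell(1)=1$ and $0\leq\ell(b)\leq1$ whenever $b\in E$ and $0\leq b\leq1$. By compactness there are finitely many such functions $b_1,\dots,b_p$, spanning $E$, for which
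\begin{equation}\label{outerapprox}
\ell(1)=1\ \text{ and }\ 0\leq\ell(b_q)\leq1\text{ for all }q\quad\Longrightarrow\quad\dist(\ell(\iota_1),\iota_1(K))<\eps.
\end{equation}

Let $G\subset\T^n$ be the group of $n$-tuples of $(2d+1)$th roots of unity. Averaging over $G$ integrates polynomials of degree at most $2d$ in each variable exactly, and so
\[
\iota_1(x)(\ze)=\sum_{\omega\in G}W_x(\omega)\frac{(1-\delta)F(\ze\bar\omega)}{|G|}+\sum_{q=1}^pb_q(x)\frac\delta p+\sum_{q=1}^p(1-b_q(x))\frac\delta p.
\]
This has the form $\sum_la_l(x)w_l'$, where $w'$ is a weight system of degree at most $d$, and the $a_l$ are non-negative elements of $E$ that include all the $b_q$ and $1-b_q$.

Let $c^1,\dots,c^e$ span the space of $c\in\R^m$ with $\sum_lc_la_l=0$. For small $\delta'>0$ define a weight system by
\[
w_l=w_l'+\delta'\sum_{r=1}^ec^r_l\re\big(\ze_1^{d+r}\bar\ze_2\big).
\]
We still have $\iota_1=\sum_la_lw_l$. If $\sum_ly_lw_l\in\Pick_n^0$, then its mixed coefficients vanish, and so $\sum_ly_lc_l^r=0$ for all $r$. Hence $y_l=\ell(a_l)$ for some $\ell\in E^*$, and $\sum_ly_lw_l=\ell(\iota_1)$. Thus $\ell(1)=1$, and if all $y_l\geq0$ then \eqref{outerapprox} applies.
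\end{proof}

We can now prove Theorem \ref{universal}.

\begin{proof}[Proof of Theorem \ref{universal}]
Fix a metric on $K$. For $\eps>0$ let $I_\eps$ be the set of maps $\iota$ that separate any two points at distance at least $\eps$. Let $J_\eps$ be the set of $\iota$ such that
\[
\mu\in\Pick_n^0\ \text{ and }\ \mu\leq2\iota(x)\text{ for some }x\in K\quad\Longrightarrow\quad\dist(\mu,\iota(K))<\eps.
\]
Both sets are open, by the compactness of $K$ and $\Pick_n^0$. The inequality $\mu\leq2\iota(x)$ means that $\iota(x)$ is the midpoint of $\mu$ and another element of $\Pick_n^0$. A closed convex subset is a face as soon as it contains every segment whose midpoint it contains. Hence the intersection of the sets $I_{1/r}\cap J_{1/r}$ is precisely the set of homeomorphisms onto faces. By Baire's theorem it remains to show that $I_\eps$ and $J_\eps$ are dense.

Choose continuous affine functions $c_1,\dots,c_p:K\to[-1,1]$ that together separate points at distance at least $\eps$. With $F$ of degree at most $d$, the map
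\[
x\mapsto(1-\delta)\iota(x)*F+\delta+\frac\delta p\sum_{q=1}^pc_q(x)\re\ze_1^{d+q}
\]
belongs to $I_\eps$, and it can be made as close to $\iota$ as we please.

For $J_\eps$, let $0<\eps'<\eps/2$, apply Lemma \ref{presentation} with $\eps'$, and apply Proposition \ref{rigidity} to the resulting weight system. Put $\iota^r(x)=\sum_la_l(x)v_l^r$. Since $v^r$ is a modification of $w$, $\iota^r\in\Aff(K,\Pick_n^0)$, and $\iota^r\to\iota_1$ uniformly. We claim that $\iota^r\in J_\eps$ for large $r$.

If not, then along a subsequence there are $\mu_r\in\Pick_n^0$ with $\dist(\mu_r,\iota^r(K))\geq\eps$ and $\mu_r\leq C\sum_lv_l^r$, where $C=2\max_{l,x}a_l(x)$. The measures
\[
\tau_l^r=\frac{v_l^r}{C\sum_{l'}v_{l'}^r}\,\mu_r
\]
form an element of $R(v^r)$ with sum $\mu_r/C$. By Proposition \ref{rigidity} a further subsequence of $(\mu_r)$ converges to some $\sum_ly_lw_l$ with $y_l\geq0$. This limit lies in $\Pick_n^0$, and is therefore within $\eps'$ of $\iota_1(K)$, a contradiction. As $\eps'$ is arbitrarily small, $J_\eps$ is dense.
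\end{proof}

\begin{proposition}\label{loewnerface}
For every $n\geq2$, $K$ is affinely homeomorphic to a closed face of $\Pick_n^0$ that is contained in $\Loew_n^0$.
\end{proposition}
\begin{proof}
We show first that, for generic $\iota\in\Aff(K,\Pick_2^0)$, all the measures $\iota(x)$ are singular. Let $S_\eps$ be the set of $\iota$ for which there is an open set $O\subset\T^2$, of Haar measure less than $\eps$, with $\iota(x)(O)>1-\eps$ for all $x$. This set is open. To see that it is dense, let $\Phi$ be a Fej\'er kernel on $\T$ and consider the maps
\[
x\mapsto(\iota(x)*F)(\ze)\,\Phi\big((\ze_1\ze_2)^N\big).
\]
For $N>\deg F$ they take values in $\Pick_2^0$, and they tend to $\iota*F$ as $N\to\infty$. If $\Phi$ has high order they lie in $S_\eps$, with $O$ the set where $(\ze_1\ze_2)^N$ belongs to a short arc about $1$.

By Theorem \ref{universal}, therefore, $K$ is a closed face of $\Pick_2^0=\Loew_2^0$ consisting of singular measures. Regard its elements as functions of $n$ variables. They lie in $\Loew_n^0$, and their measures are $\mu\otimes\mathrm d\ze'$, where $\ze'\in\T^{n-2}$. Suppose that $\tau\in\Pick_n^0$ and $\tau\leq2\mu\otimes\mathrm d\ze'$. For $k'\neq0$ in $\Z^{n-2}$, the projection to $\T^2$ of $\bar\ze'^{k'}\tau$ is dominated by $2\mu$ in modulus, and its spectrum lies in a quadrant. A measure with spectrum in a quadrant is absolutely continuous \cite{boch}, so this projection is zero. Thus $\tau$ also comes from $\Pick_2^0$, and we have a face of $\Pick_n^0$.
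\end{proof}

\begin{proof}[Proof of Corollary \ref{noformula}]
For (1) take $K$ to be a point. For (2), an extreme point is the barycenter of no probability measure other than its own point mass \cite{phelps}. So the $\sigma$-compact set $\{h_\xi\}$ contains all the extreme points, and by (1) and Baire's theorem it has non-empty interior.

For (3), recall that a measure whose barycenter lies in a closed face is supported on that face. By Theorem \ref{universal} it is therefore enough to find one metrizable compact convex set $K'$, and a point of $K'$, with the required set of representing measures.

Take a countable dense $\mathbb Q$-subspace, containing $1$, of the continuous real affine functions on $K$. Let $a_1,a_2,\dots$ list those of its elements that take values in $[0,1]$. Let $X$ be the one-point compactification of $\mathbb N\times\{1,2,3,4\}$. For $y\in[0,1]^{\mathbb N}$ define a probability measure on $X$ by
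\[
\nu_y=\sum_{p\geq1}2^{-p-1}\big(y_p(\delta_{p,1}+\delta_{p,2})+(1-y_p)(\delta_{p,3}+\delta_{p,4})\big).
\]
Let $\mathcal N$ be the weak$^*$ closed span of the measures $\nu_{a(x)}-\nu_{a(x')}$, where $a=(a_p)$. Let $K'$ be the image of the probability measures on $X$ in the quotient by $\mathcal N$.

Every $\nu\in\mathcal N$ has total mass zero and satisfies $\nu(p,1)=\nu(p,2)=-\nu(p,3)=-\nu(p,4)$. So a non-zero element of $\mathcal N$ has at least two positive atoms, and no point mass is congruent to another probability measure. Hence $X$ is homeomorphic to the set of extreme points of $K'$.

The representing measures of the class of $\nu_{a(x_0)}$ are thus the probability measures in $\nu_{a(x_0)}+\mathcal N$. Each is of the form $\nu_y$, where $y$ satisfies every finite affine relation that holds on $a(K)$. If $y\notin a(K)$, some rational affine combination of the coordinates is positive on $a(K)$ and negative at $y$. A positive multiple of this combination is one of the $a_p$, and then $y_p<0$, which is impossible. So the representing measures are exactly the $\nu_{a(x)}$ with $x\in K$.
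\end{proof}

\section{Extreme points in the Loewner class}\label{extreme}

The modifications of Section \ref{rigid} are not designed to preserve the Loewner class when $n\geq3$. To produce extreme points in that class we use instead the fact that the corresponding functions $f$ are closed under sums and reciprocals, as is clear from the condition $\re f(T)\geq0$.

\begin{lemma}\label{finite}
The functions with a finite-dimensional Nevanlinna representation are dense in $\Loew_n^0$. Each of them satisfies $\re f=0$ almost everywhere on $\T^n$.
\end{lemma}
\begin{proof}
Equation \eqref{rep} can be written
\begin{equation}\label{series}
f(\la)=1+2\sum_{p\geq1}\ip{(L^*\la_P)^pv}{v}.
\end{equation}
Let $\h_r$ be the span of the vectors $L^*P_{j_1}\cdots L^*P_{j_p}v$ with $0\leq p\leq r$, and let $\h'=\sum_jP_j\h_r$. Then $\h'$ is finite-dimensional and reduces each $P_j$, and $L^*$ maps $\sum_jP_j\h_{r-1}$ isometrically into $\h'$. Extend this isometry to a unitary on $\h'$. The resulting function has the same Taylor coefficients as $f$ up to degree $r$.

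In finite dimensions $1-L^*\ze_P$ is invertible for almost every $\ze\in\T^n$, and $L^*\ze_P$ is unitary. Hence $f(\ze)$ is purely imaginary.
\end{proof}

Write $H(s)=(1+s)/(1-s)$.

\begin{lemma}\label{ray}
Let $c>0$ and $y\in\R$, and let $\nu$ be the measure on $\T^2$ whose Poisson integral is $\re\,(iy+cH(s)+cH(t))^{-1}$. Every positive pluriharmonic measure dominated by $\nu$ is a multiple of $\nu$.
\end{lemma}
\begin{proof}
The assertion concerns positive pluriharmonic functions on $\D^2$, and it is unaffected by automorphisms. Changing $s$ by an automorphism of $\D$, we may take $y=0$. The function is then a multiple of $(1-s)(1-t)/(1-st)$, whose measure is the image of $(1-\re s)\dd s$ under $s\mapsto(s,\bar s)$. A pluriharmonic measure on this curve has a density of degree at most $1$ in $s$. If it is non-negative and vanishes at $s=1$, this density is a multiple of $1-\re s$.
\end{proof}

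\begin{proposition}\label{extremeL}
The extreme points of $\Pick_n^0$ that lie in $\Loew_n^0$ form a dense $G_\delta$ subset of $\Loew_n^0$.
\end{proposition}
\begin{proof}
Consider the open sets $J_\eps\subset\Pick_n^0$ of the last section, with $K$ a point. We must show that $J_\eps\cap\Loew_n^0$ is dense in $\Loew_n^0$. Let $u\in\Loew_n^0$ have a finite-dimensional representation, let $c>0$, and put
\[
G=\frac1{u+2c},\qquad F(\la,s,t)=\frac1{u(\la)+cH(s)+cH(t)},\qquad f_N(\la)=F(\la,\la^{N\beta},\la^{N\gamma}).
\]
The functions $(1+2c)f_N$ belong to $\Loew_n^0$ and tend to $(1+2c)G$ as $N\to\infty$. By Lemma \ref{finite} the functions $(1+2c)G$, for varying $u$ and $c$, are dense in $\Loew_n^0$. So it suffices to show that $(1+2c)f_N\in J_\eps$ for large $N$.

Expand $F=\sum_{a,b\geq0}F_{ab}(\la)s^at^b$. Each $F_{ab}$ is a polynomial in the bounded function $G$, and $F_{10}=F_{01}=-2cG^2$. Put $F_{ab}=0$ if $a<0$ or $b<0$. For large $N$ the Taylor coefficient of $f_N$ at $k+aN\beta+bN\gamma$ is the finite sum
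\[
\sum_{a'\leq a,\ b'\leq b}\hat F_{a'b'}\big(k+(a-a')N\beta+(b-b')N\gamma\big),
\]
which tends to $\hat F_{ab}(k)$ by the Riemann--Lebesgue lemma. Let $\mu_N$ be the measure of $f_N$. By \eqref{herglotz} and \eqref{lift}, the $N$-lifts of the $\mu_N$ converge to the field $M$ in which $M_\ze$ is the measure of $F(\ze,\cdot,\cdot)$. Since $u(\ze)$ is purely imaginary almost everywhere, Lemma \ref{ray} applies to $M_\ze$.

Let $\tau_N\leq2\mu_N$ be positive pluriharmonic measures with the same total mass as $\mu_N$, and let $T\leq2M$ be a limit point of their lifts. By Lemmas \ref{limit} and \ref{ray}, $T_\ze=g(\ze)M_\ze$ with $0\leq g\leq2$. By (A2) and (A3) together, $gG^2$ has spectrum in $\{k\geq0\}$. Since $\re G>0$ on $\D^n$, the same is true of $gG^2/(G+\delta)^2$ for $\delta>0$. These functions are bounded by $2$ and tend to $g$ almost everywhere as $\delta\to0$. So $g$ is real and has spectrum in $\{k\geq0\}$, and is therefore constant. Comparison of total masses gives $g=1$. It follows that $\tau_N-\mu_N\to0$, whatever the choice of the $\tau_N$, and this is what we needed.
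\end{proof}

\section{Uniqueness of representations in two variables}\label{two}

Let $\mathcal U_n$ be the set of functions in $\Loew_n^0$ whose minimal Nevanlinna representation is unique up to unitary equivalence. The first observation holds for all $n$.

\begin{lemma}\label{gdelta}
$\mathcal U_n$ is a $G_\delta$ subset of $\Loew_n^0$.
\end{lemma}
\begin{proof}
Consider the universal $C^*$-algebra generated by a unitary and $n$ projections with sum $1$. By the GNS construction, equivalence classes of minimal triples $(L,P,v)$ correspond to its states. By Theorem \ref{aty} and \eqref{series} we obtain a continuous map of the compact metrizable state space onto $\Loew_n^0$. The set of points whose fibre has diameter less than $\eps$ is open, and $\mathcal U_n$ is the set of points whose fibre is a singleton.
\end{proof}

For the rest of the section $n=2$. Put
\[
\Gamma_+=\{k\in\Z^2:k_1\geq0>k_2\},\qquad\Gamma_-=\{k\in\Z^2:k_2\geq0>k_1\},\qquad\Gamma=\Gamma_+\cup\Gamma_-.
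\]
Call $\mu\in\Pick_2^0$ \emph{complete} if the monomials $\ze^k$ with $k\in\Gamma$ span a dense subspace of $L^2(\mu)$. The next statement is in the spirit of the criteria in \cite{BSV,BK}; we include a proof.

\begin{lemma}\label{complete}
Every complete measure belongs to $\mathcal U_2$.
\end{lemma}
\begin{proof}
Let $(L,P,v)$ be a minimal representation on $\h$. On $L^2(\T;\h)$, with variable $\omega$, consider the commuting unitaries
\[
U_1=L^*(P_1+\omega P_2),\qquad U_2=\bar\omega U_1.
\]
Identify $\h$ with the constant functions. Let $\mathcal K$ and $\mathcal K'$ be the subspaces with spectrum in $[0,\infty)$ and $(-\infty,0]$ respectively, and let $X=\omega\mathcal K\oplus P_2\h$. Then
\begin{equation}\label{geometry}
U_2X=\mathcal K,\quad U_1X=\omega\mathcal K,\quad U_1X^\perp=\mathcal K',\quad P_1\h=U_2X\ominus X,\quad P_2\h=X\ominus U_1X.
\end{equation}
The space $\mathcal K$ is invariant under $U_1$ and $U_2^{-1}$, and $\mathcal K'$ under $U_1^{-1}$ and $U_2$. Both contain $v$. Hence $U^kv\in X$ for $k\in\Gamma_+$, and $U^kv\in X^\perp$ for $k\in\Gamma_-$. If $k_1>0>k_2$ then $U^kv\in\omega\mathcal K$, which is orthogonal to $v$. For $k\geq0$ we compare \eqref{series} with \eqref{herglotz}. Altogether we find that
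\[
\ip{U^kv}{v}=\hat\mu(k)\qquad\text{for all }k\in\Z^2.
\]

Let $\mathcal S$ and $\mathcal S_\pm$ be the closed spans of the vectors $U^kv$ over $\Z^2$ and $\Gamma_\pm$. By completeness $\mathcal S=\mathcal S_+\oplus\mathcal S_-$. So the projection onto $\mathcal S$ commutes with the projection onto $X$, and $\mathcal S\cap X=\mathcal S_+$. It also commutes with $U_1$ and $U_2$, and hence, by \eqref{geometry}, with the projections onto $P_1\h$ and $P_2\h$. Since $L^*=U_j$ on $P_j\h$, the space $\mathcal S\cap\h$ reduces $L$, $P_1$ and $P_2$. By minimality $\h\subset\mathcal S$, and so
\[
P_1\h=U_2\mathcal S_+\ominus\mathcal S_+,\qquad P_2\h=\mathcal S_+\ominus U_1\mathcal S_+,\qquad L^*|P_j\h=U_j|P_j\h.
\]
These formulae recover $(L,P,v)$ from the vectors $U^kv$, whose inner products depend only on $\mu$.
\end{proof}

\begin{proposition}\label{unique2}
The complete measures are dense in $\Pick_2^0$, and hence so is $\mathcal U_2$.
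\end{proposition}
\begin{proof}
For $k^0\in\Z^2$ and $\eps>0$, consider the set of $\mu$ such that $\int|\ze^{k^0}-q|^2\dd\mu<\eps$ for some trigonometric polynomial $q$ with spectrum in $\Gamma$. This set is open. By Baire's theorem it suffices to show that its closure contains each strictly positive trigonometric polynomial $w\in\Pick_2^0$.

Take $j=2$ in Section \ref{scales}, so that $\pi_N(\ze)=(\ze,\ze_1^N,\ze_2^N)$. By Lemma \ref{outer} there are smooth unimodular functions $\ph$ and $\psi$ such that $(w\ph)^{\pm1}$ have spectrum in $\{k_2\geq0\}$ and $(w\psi)^{\pm1}$ have spectrum in $\{k_1\geq0\}$. Let $M_\ze$ be the image of $w(\ze)(1+\re\sigma)\dd\sigma$ under the map
\[
\sigma\mapsto\big(\sigma\overline{\ph(\ze)},\ \bar\sigma\overline{\psi(\ze)}\big),\qquad\sigma\in\T.
\]
Then $\hat M_\ze(a,b)=0$ unless $|a-b|\leq1$, while $\hat M_\ze(1,0)=\frac12w\ph$ and $\hat M_\ze(0,1)=\frac12w\psi$. So $M$ is an admissible field with mass $w$.

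Call the monomial $\ze^ks^at^b$ \emph{good} if $(k_1+aN,k_2+bN)\in\Gamma$ for all large $N$. We claim that the good monomials span a dense subspace of $L^2(M)$. Let $g(\ze,\sigma)$ be orthogonal to them, and expand
\[
g\,w\,(1+\re\sigma)=\sum_pc_p(\ze)\sigma^p.
\]
Orthogonality to $\ze^ks^at^b$ says that the Fourier coefficient of $\ph^a\psi^bc_{a-b}$ at $k$ is zero. We use this for several values of $(a,b)$.
\begin{itemize}
\item If $ab<0$, every $k$ is good. Hence $c_p=0$ for $|p|\geq2$.
\item From $(1,0)$, $\ph c_1$ has spectrum in $\{k_2\geq0\}$. From $(0,-1)$, $\bar\psi c_1$ has spectrum in $\{k_1<0\}$. Dividing by $w\ph$ and by $\overline{w\psi}$ respectively, we see that $c_1/w$ has spectrum in $\Gamma_-$.
\item In the same way, $(-1,0)$ and $(0,1)$ show that $c_{-1}/w$ has spectrum in $\Gamma_+$.
\item From $(0,0)$, the spectrum of $c_0$ is disjoint from $\Gamma$.
\end{itemize}
Since $g\in L^2(M)$, the function $|c_{-1}\bar\sigma+c_0+c_1\sigma|^2/(1+\re\sigma)$ is integrable in $\sigma$ for almost every $\ze$. The numerator must then vanish at $\sigma=-1$, so $c_0=c_1+c_{-1}$. Thus $c_0/w$ has spectrum in $\Gamma$ and is orthogonal to $c_0$, whence $c_0=0$. As $\Gamma_+$ and $\Gamma_-$ are disjoint, $c_1=c_{-1}=0$. This proves the claim.

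Choose a linear combination $Q$ of good monomials with $\int|\ze^{k^0}-Q|^2\dd M<\eps$, and let $v_r\in\Pick_2^0$ be given by Lemma \ref{realize}. For large $r$ the polynomial $q=Q\circ\pi_{N_r}$ has spectrum in $\Gamma$ and satisfies $\int|\ze^{k^0}-q|^2v_r<\eps$. Since $v_r\to w$, the proof is complete.
\end{proof}

\section{Uniqueness in three or more variables}\label{three}

Now let $n\geq3$. We return to $\Pi^n$ and exhibit a dense set of rational functions in $\mathcal U_n$.

A \emph{positive pencil} is a function $\Lambda(z)=A-\sum_jz_jY_j$, where $A$ and the $Y_j$ are real symmetric $m\times m$ matrices and the $Y_j$ are positive definite. It is invertible on $\Pi^n$. Let $e_1$ be the first basis vector and, for $c\in\R$, put
\begin{equation}\label{pencil}
x(z)=\Lambda(z)^{-1}e_1=\frac{q(z)}{\det\Lambda(z)},\qquad h(z)=c+e_1^Tx(z).
\end{equation}
Then $h\in\Loew_n$, since
\begin{equation}\label{kernel}
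h(z)-\overline{h(w)}=\sum_j(z_j-\bar w_j)\,x(w)^*Y_jx(z).
\end{equation}
The entries of $q$ are, up to sign, the maximal minors of the matrix $\Phi$ formed by rows $2,\dots,m$ of $\Lambda$. Replacing $A$ by $z_0A$ makes them forms of degree $m-1$. Let $I$ be the ideal they generate, and let $Z\subset\mathbb P^n$ be its zero set.

\begin{definition}
A positive pencil is \emph{regular} if $I$ is a prime ideal of codimension $2$ and $Z$ has a smooth point in $\R^n$.
\end{definition}

We need two standard theorems. The Hilbert--Burch theorem \cite[Theorem 20.15]{eis} says that, if $I$ has codimension $2$, then $I$ is Cohen--Macaulay, hence unmixed, and the rows of $\Phi$ freely generate the relations among the entries of $q$. In particular these entries are linearly independent, and every row vector $\rho(z)$ of degree at most $1$ with $\rho(z)q(z)=0$ is a constant linear combination of the rows of $\Phi$. Bertini's theorem \cite[Theorem 3.3.1]{laz} says that a general linear section of an irreducible projective variety is irreducible, provided that it has positive dimension.

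\begin{lemma}\label{regdense}
The functions in $\Loew_n^0$ that are given by \eqref{pencil} with a regular pencil are dense in $\Loew_n^0$.
\end{lemma}
\begin{proof}
We may disregard the normalization $h(i\chi)=i$, since it can be restored at the end by a small change of $c$ and of the scale of $\Lambda$.

Start from a finite-dimensional representation (Lemma \ref{finite}) and perturb $L$ so that $1$ is not an eigenvalue. By \cite[Section 5]{ATY} the function then has the form $c+\ip{(A-z_P)^{-1}\alpha}{\alpha}$, with $A$ Hermitian and $\alpha\neq0$. Transposition shows that $(\bar A,\bar P,\bar\alpha)$ represents the same function. Hence so does $(A\oplus\bar A,\,P\oplus\bar P,\,(\alpha\oplus\bar\alpha)/\sqrt2)$, and these data are real in a suitable orthonormal basis. After adding a small multiple of the identity to each projection and changing the real basis, we have a function of the form \eqref{pencil}. We may assume that $m\geq n+2$, by adding a direct summand.

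Next we create a real point of $Z$. Choose $\xi\in\R^n$ at which the block of $\Lambda$ in rows and columns $2,\dots,m$ is invertible. Enlarge $\Lambda$ by one row and column, with diagonal entry $\sum_j(\xi_j-z_j)$, with entries $\eps(z_1-\xi_1)$ in positions $(1,m+1)$ and $(m+1,1)$, and with zeros elsewhere. For small $\eps>0$ this is a positive pencil, and its function is close to the old one. Near $\xi$ the new ideal is generated by the two entries of the Schur complement, in the new $\Phi$, of the invertible block. These are $\eps(z_1-\xi_1)$ and $\sum_j(\xi_j-z_j)$, and their differentials are independent. By the implicit function theorem, for all nearby real pencils there is a point of $\R^n$ at which the scheme defined by $I$ is smooth of codimension $2$.

Call the new size $m$ again. Let $W$ be the space of complex $(m-1)\times m$ matrices whose last $m-1$ columns form a symmetric matrix, and let $\mathcal Z\subset\mathbb P(W)$ be the set of those of rank less than $m-1$. For each $[u]\in\mathbb P^{m-2}$ the equation $u^T\Phi=0$ imposes $m$ independent linear conditions on $\Phi\in W$, and a general solution determines $[u]$. Hence $\mathcal Z$ is irreducible of codimension $2$. For a general complex symmetric pencil, $Z$ is the section of $\mathcal Z$ by a general $n$-plane, and so it is irreducible of dimension $n-2\geq1$.

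Real pencils that are general in this sense are dense among the real pencils. For such a pencil close to ours, $I$ is unmixed with irreducible zero set, hence primary. It is reduced at one point, and is therefore prime.
\end{proof}

\begin{proposition}\label{unique3}
If $h\in\Loew_n^0$ is given by \eqref{pencil} with a regular pencil, then $h\in\mathcal U_n$.
\end{proposition}
\begin{proof}
Let $(L,P,v)$ be a minimal representation of $h$ on $\h$, and put $y(\la)=(1-L^*\la_P)^{-1}v$. Then
\begin{equation}\label{lurk}
L^*\la_Py(\la)=y(\la)-v,\qquad f(\la)=2\ip{y(\la)}{v}-1.
\end{equation}
With $z$ and $\la$ related by \eqref{cayley}, let $x_j(z)=2P_jy(\la)/(z_j+i)$. Since $L$ is unitary, \eqref{lurk} gives
\begin{equation}\label{other}
h(z)-\overline{h(w)}=\sum_j(z_j-\bar w_j)\ip{x_j(z)}{x_j(w)}.
\end{equation}

\emph{Step 1: there are linear maps $T_j:\C^m\to P_j\h$ with $x_j(z)=T_jx(z)$.} Fix $j$ and $g\in\h$, and let $p(z)=\ip{x_j(z)}{g}\det\Lambda(z)$. Let $\xi\in\R^n$ and $\eta\in(0,\infty)^n$. For $z$ and $w$ in the halfplane $\xi+\Pi\eta$, equations \eqref{kernel} and \eqref{other} yield
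\[
\sum_{j'}\eta_{j'}\ip{x_{j'}(z)}{x_{j'}(w)}=x(w)^*\Big(\sum_{j'}\eta_{j'}Y_{j'}\Big)x(z).
\]
So on this halfplane $x_j(z)$ is the image of $x(z)$ under a linear map, and $p$ agrees there with a linear combination of the entries of $q$.

In particular the $m$th derivative of $p$ in the direction $\eta$ vanishes on $\R^n+i\eta$, and hence identically. As $\eta$ ranges over an open set, $p$ is a polynomial of degree at most $m-1$. Moreover, if $\xi\in Z\cap\R^n$ then $q(\xi)=0$, and so $p(\xi)=0$. The points of $Z\cap\R^n$ are Zariski dense in $Z$, because $Z$ is irreducible and has a smooth real point. Since $I$ is prime, the homogenization of $p$ in degree $m-1$ lies in $I$. Thus $p$ is a linear combination of the entries of $q$ on all of $\Pi^n$. This holds for every $g$, and the vectors $x(z)$ span $\C^m$, so Step 1 follows.

\emph{Step 2: $T_j^*T_j=Y_j$.} Let $\Delta(z)=\sum_jz_j(T_j^*T_j-Y_j)$. Subtracting \eqref{kernel} from \eqref{other}, and using the fact that $q$ has real coefficients, we obtain the polynomial identity
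\[
q(u)^T\big(\Delta(z)-\Delta(u)\big)q(z)=0,\qquad z,u\in\C^n.
\]
Choose $m$ values of $u$ for which the vectors $q(u)$ form a basis. They give a constant matrix $B$ with $\Delta(z)q(z)=Bq(z)$. On substituting this back we find that $(\Delta(u)-B)^Tq(u)=0$. By the Hilbert--Burch theorem the columns of $\Delta-B$ are constant linear combinations of the columns of the symmetric matrix $\Lambda$; that is, $\Delta(z)-B=\Lambda(z)E$ for a constant matrix $E$. But then $\Lambda(z)Eq(z)=0$, so $E$ annihilates every $q(z)$. Hence $E=0$ and $\Delta=0$.

\emph{Step 3: the representation is determined.} Let $\h_0=\bigoplus_j\ran T_j$. This finite-dimensional space reduces each $P_j$, and it contains the vectors
\[
y(\la)=\tfrac12\sum_j(z_j+i)T_jx(z),\qquad\la_Py(\la)=\tfrac12\sum_j(z_j-i)T_jx(z),
\]
among them $v=y(0)$. The vectors $\la_Py(\la)$ span $\h_0$. Indeed, if $\sum_jT_jc_j$ is orthogonal to them, then the row $\sum_j(z_j-i)c_j^*Y_j$ annihilates $q(z)$, and so it equals $b^T\Lambda(z)$ for a constant vector $b$. Putting $z=i\chi$ gives $b=0$, and hence every $c_j=0$.

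By \eqref{lurk}, $L^*$ maps $\h_0$ into itself. So $\h_0$ reduces $L$, and $\h=\h_0$ by minimality. By Step 2 the maps $T_j$ identify $\h$ unitarily with the direct sum of $n$ copies of $\C^m$, with inner products given by $Y_1,\dots,Y_n$. Under this identification the $P_j$ are the coordinate projections, $y(\la)$ depends only on the pencil, and $v$ and $L$ are determined by $y$ through \eqref{lurk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By Lemma \ref{gdelta}, $\mathcal U_n$ is a $G_\delta$ set. It is dense in $\Loew_n^0$, by Proposition \ref{unique2} when $n=2$, and by Lemma \ref{regdense} and Proposition \ref{unique3} when $n\geq3$. Its intersection with the set in Proposition \ref{extremeL} is a dense $G_\delta$ set, by Baire's theorem.
\end{proof}

\section{An unsaturated extreme point}\label{example}

Suppose that $f\in\Pick_2^0$ and that $(f-1)/(f+1)$ is a rational inner function. Write it as $\tilde Q/Q$ in lowest terms, where $\tilde Q$ is the reflection of the polynomial $Q$ in the torus. Knese \cite{kn19} constructed extreme points from \emph{saturated} polynomials, those for which all the common zeros of $Q$ and $\tilde Q$ lie on $\T^2$. He conjectured that his construction yields every extreme point with a rational inner Cayley transform. The following example shows that it does not.

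\begin{example}\rm
Write $p=\la_1\la_2$ and let
\begin{align*}
q(\la)&=24(1+\la_1^3)(1+\la_2^3)+(1+p+p^2)\big(19(1+p)-30(\la_1+\la_2)\big),\\
f(\la)&=\frac{q(\la)}{43(1-p^3)}.
\end{align*}
We claim that $f$ is an extreme point of $\Pick_2^0$.

Consider a real measure $\mu$ carried by the three circles $\ze_1\ze_2=\omega$, where $\omega^3=1$, with densities $\rho_\omega$ in the parameter $s=\ze_1$. Then $\hat\mu(a,b)=\sum_\omega\bar\omega^b\hat\rho_\omega(a-b)$. It follows that $\mu$ is pluriharmonic if and only if
\begin{equation}\label{conditions}
\deg\rho_\omega\leq3,\qquad\hat\rho_\omega(3)\text{ is independent of }\omega,\qquad\sum_\omega\omega\hat\rho_\omega(2)=0.
\end{equation}
With $\xi=s+s^{-1}$, take
\[
\rho_1=(\xi-\tfrac32)^2(\xi+3)=s^3+s^{-3}-\tfrac{15}4\xi+\tfrac{27}4,\qquad\rho_\omega=s^3+s^{-3}+2\quad(\omega\neq1).
\]
These densities are non-negative and satisfy \eqref{conditions}. Summing the series \eqref{herglotz} gives $\frac{43}4f$. Hence $f\in\Pick_2^0$.

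Let $\rho_\omega'$ be the densities of a positive pluriharmonic measure dominated by $\mu$. For $\omega\neq1$, $\rho_\omega$ has three double zeros, so $\rho_\omega'$ is a multiple of $\rho_\omega$. By \eqref{conditions} the two multiples are the same, say $c$, and $\hat\rho_1'(3)=c$. Since $\rho_1$ has two double zeros on $\T$, we have $\rho_1'=(\xi-\frac32)^2(c\xi+d)$ for some real $d$. The last condition in \eqref{conditions} reads $d-3c=0$. Thus $\rho'=c\rho$, and the claim is proved.

Here $Q=q+43(1-p^3)$ and $\tilde Q=q-43(1-p^3)$. On the complex curve $p=\omega$ we have $q=24\rho_\omega(\la_1)$. So $Q$ and $\tilde Q$ have no common factor, and they both vanish where $\la_1\la_2=1$ and $\la_1+\la_2=-3$. These points are not on $\T^2$, and so $Q$ is not saturated.
\end{example}

\end{document}
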